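\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\hd}{\hat d}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[The Null Distance Determines a Space-Time]{The Null Distance Determines a Space-Time up to Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakovich and Sormani proved that their intrinsic timed-Hausdorff distance is definite: a null compactifiable space-time is determined by its null distance together with its cosmological time. We show that the time function can be dropped. In every dimension, any isometry between the metric completions of two space-times with regular cosmological time functions restricts to a smooth Lorentzian isometry, which preserves or reverses cosmological time. Thus the timeless Gromov-Hausdorff distance is definite up to time reversal, and we identify exactly when a reversal can occur. We then prove that the strip-based Gromov-Hausdorff distances are definite, answering a question of Sakovich and Sormani. Finally we show that timeless convergence does not imply timed convergence, even up to time reversal and with a flat limit.
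\end{abstract}

\maketitle
\tableofcontents

\section{{\bf Introduction}}

To compare two space-times that need not be diffeomorphic, one may convert each into a metric space and compare the metric spaces. The canonical conversion uses the cosmological time, $\tau_g$, of Andersson-Galloway-Howard \cite{AGH} and the null distance, $\hd_g$, of Sormani-Vega \cite{SV}. When $\tau_g$ is regular, it produces a complete metric space, $(\bar N,\hd_g)$, containing $N$ as a dense subset. The space-time is called {\bf null compactifiable} if in addition $\tau_g$ is bounded and $\bar N$ is compact. Three questions arise:
\begin{itemize}
\item Does the metric space $(\bar N,\hd_g)$ alone determine the space-time?
\item Do the isometry classes of its cosmic strips determine the space-time?
\item Does convergence of the metric spaces force convergence of the time functions?
\end{itemize}
We answer these questions in this paper.

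The known results assume that the time function is given along with the metric space. Sakovich-Sormani proved that, in dimension at least three, a bijection preserving both $\hd_g$ and $\tau_g$ is a Lorentzian isometry, provided the null distances encode causality \cite[Theorem 1.3]{SS-null}. This proviso holds for every regular cosmological time by work of Burtscher and Garc\'ia-Heveling \cite{BGH}. Meco-Sakovich-Sormani extended the isometry theorem to weak temporal functions with unit gradient, again for bijections that preserve time \cite{MSS}.

In \cite{SS}, Sakovich-Sormani introduced the intrinsic timed-Hausdorff distance, $d_{S-\tau-H}$, which keeps track of $\tau_g$. Their main theorem, \cite[Theorem 5.14]{SS}, is that it vanishes only when there is a time-oriented Lorentzian isometry. This distance has since been studied by Che-Perales-Sormani, Perales, Che-Perales, and Prados-Abad and Zoghlami \cite{CPS,Per,CP,PZ}. It dominates the timeless Gromov-Hausdorff distance,
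\be\label{eq:tls}
d^{tls}_{S-GH}\big((N_1,g_1),(N_2,g_2)\big)=d_{GH}\big((\bar N_1,\hd_{g_1}),(\bar N_2,\hd_{g_2})\big).
\ee

Two kinds of examples are given in \cite[Section 5.1]{SS} to show that \eqref{eq:tls} is not definite. One exchanges time and space on a flat rectangle, and the other reverses time. The cosmological time of the rectangle is not regular, because past causal curves can leave through its sides. We will prove that for regular cosmological times reversal is the only ambiguity, and that it is confined to the following class.

\begin{defn}\label{defn:rev}
Let $N^-$ denote the space-time $N$ with the opposite time orientation. A space-time with regular cosmological time $\tau$ is {\bf reversible} if $T=\sup\tau$ is finite and $T-\tau$ is the cosmological time of $N^-$ and is regular.
\end{defn}

A reversible $N$ has the same null distance as $N^-$. All our space-times have dimension $n+1\ge 2$. Our main theorem is a Lorentzian counterpart of the theorem of Myers-Steenrod \cite{MS}, and it requires no compactness.

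\begin{thm}\label{thm:main}
Let $(N_1,g_1)$ and $(N_2,g_2)$ be space-times with regular cosmological time functions $\tau_1$ and $\tau_2$, and let
\be
\Phi:(\bar N_1,\hd_{g_1})\to(\bar N_2,\hd_{g_2})
\ee
be a distance preserving bijection. Then $\Phi(N_1)=N_2$, and $F=\Phi|_{N_1}$ is a diffeomorphism with $F^*g_2=g_1$. Moreover, one of the following holds:
\begin{itemize}
\item[$(+)$] $F$ preserves the time orientation and $\tau_2\circ F=\tau_1$.
\item[$(-)$] $F$ reverses the time orientation, both space-times are reversible, and $\tau_2\circ F=T-\tau_1$ where $T=\sup\tau_1=\sup\tau_2$.
\end{itemize}
\end{thm}

Besides dropping the hypothesis on time, this theorem includes dimension two. It also applies directly to the completions, which is where a vanishing Gromov-Hausdorff distance provides an isometry.

\begin{cor}\label{cor:tls}
Two null compactifiable space-times have $d^{tls}_{S-GH}=0$ iff there is a time-oriented Lorentzian isometry $N_1\to N_2$, or $N_1$ is reversible and there is a time-oriented Lorentzian isometry $N_1^-\to N_2$.

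The second alternative cannot occur if $\tau_1$ fails to be differentiable at some point, or if $\tau_1$ stays away from $\sup\tau_1$ along some future inextendible causal curve.
\end{cor}

Sakovich-Sormani also defined distances which compare the cosmic strips, $\tau_i^{-1}[s,t]$, of two space-times as metric spaces. They left open whether these are definite \cite[Section 5.5]{SS}. We show that the strips remove the last ambiguity.

\begin{thm}\label{thm:strip}
The distances $d^{strip-sup}_{S-GH}$ and $d^{strip-\ell p}_{S-GH}$, $1\le p<\infty$, are definite. That is, each vanishes on a pair of null compactifiable space-times iff there is a time-oriented Lorentzian isometry between them.
\end{thm}

In dimension at least three, time can be recovered from the null distance for far more general time functions.

\begin{thm}\label{thm:general}
Let $(N_i,g_i)$, $i=1,2$, be space-times of dimension at least three with locally anti-Lipschitz time functions $\tau_i$. Suppose that on some nonempty open set $\tau_1$ is locally Lipschitz and strictly differentiable almost everywhere (for example, $C^1$ or semiconvex). Then every bijection $F:N_1\to N_2$ preserving the null distances is a smooth conformal diffeomorphism, and
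\be
\tau_2\circ F=\pm\tau_1+c
\ee
for one sign and one constant $c$. If both $\tau_i$ are locally Lipschitz with $g_i(\nabla\tau_i,\nabla\tau_i)=-1$ almost everywhere, then $F^*g_2=g_1$.
\end{thm}

One might hope to strengthen Corollary~\ref{cor:tls} to the statement that timeless convergence to a smooth space-time implies timed convergence up to reversal. This is false.

\begin{thm}\label{thm:unstable}
In every dimension $n+1\ge3$ there are null compactifiable space-times $N_j$, and a flat null compactifiable space-time $N$ with a time reversing Lorentzian isometry, such that
\be
d^{tls}_{S-GH}(N_j,N)\to0\quad\textrm{ and }\quad d_{S-\tau-H}(N_j,N)\ge1 .
\ee
\end{thm}

In Section~\ref{sect:back} we review the results we need. In Section~\ref{sect:recover} we prove Theorem~\ref{thm:general}. The key observation is that the set of points lying metrically between two nearby causally related points has interior exactly when they are timelike related. This leaves three possibilities for an isometry: it preserves time, reverses time, or matches timelike pairs with spacelike pairs. In Section~\ref{sect:tls} we exclude the third possibility for cosmological times in all dimensions and prove Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:strip} in Section~\ref{sect:strip} and Theorem~\ref{thm:unstable} in Section~\ref{sect:conv}, where we also state two questions that we do not settle.

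\section{{\bf Background}}\label{sect:back}

A space-time is a smooth connected time-oriented Lorentzian manifold. We refer to \cite{Min} for causality theory and to \cite{BBI} for metric geometry. In a chart, $|\cdot|$ denotes the Euclidean norm.

\subsection{{\bf Review of the Null Distance}}

A time function is a continuous function $\tau$ that strictly increases along future causal curves. It is {\bf locally anti-Lipschitz} if each point has a coordinate neighborhood in which
\be\label{eq:anti}
|y-x|\le C\big(\tau(y)-\tau(x)\big)\quad\textrm{ whenever } y\in J^+(x).
\ee
The null length of a piecewise causal curve is the sum of $|\Delta\tau|$ over its causal pieces. The null distance, $\hd(p,q)$, is the infimum of the null lengths of such curves from $p$ to $q$. Thus
\be
\hd(p,q)\ge\tau(q)-\tau(p),\quad\textrm{ with equality if } q\in J^+(p).
\ee
When $\tau$ is locally anti-Lipschitz, $\hd$ is a length metric inducing the manifold topology \cite{SV,AB}. We write $B(z,r)$ for its open balls. The function $\tau$ extends to a $1$-Lipschitz function on the completion $\bar N$. Since $N$ is locally compact, it is open in $\bar N$.

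Two points of $B(z,r)$ are joined by curves of null length less than $2r$, and every such curve stays in $B(z,2r)$. This gives the following test.

\begin{lem}\label{lem:test}
Suppose $V$ is open, and $\psi:V\to\R$ satisfies $|\psi(y)-\psi(x)|\le\tau(y)-\tau(x)$ whenever a future causal curve in $V$ runs from $x$ to $y$. If $B(z,2r)\subset V$, then $\psi$ is $1$-Lipschitz on $B(z,r)$.
\end{lem}

Applied to multiples of the coordinates, the test gives $|y-x|\le C\hd(x,y)$ locally. Where $\tau$ is locally Lipschitz we also have $\hd(x,y)\le C|y-x|$ locally, by joining $x$ to $y$ with two timelike segments. See \cite[Theorem 1.7]{BGH}.

\subsection{{\bf Review of Cosmological Time}}\label{sect:back-tau}

The cosmological time, $\tau(p)$, is the supremum of the Lorentzian lengths of the future causal curves ending at $p$. It is {\bf regular} if it is finite and tends to $0$ along every past inextendible causal curve. We collect the properties we use.

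\begin{thm}\label{thm:AGH}
Suppose the cosmological time $\tau$ of $(N,g)$ is regular.
\begin{itemize}
\item[(a)] \cite[Theorem 1.2, Proposition 3.1]{AGH} $N$ is globally hyperbolic and $\tau$ is a locally semiconvex time function. Each $p$ has a generator: a unit speed future timelike geodesic $\gamma:(0,\tau(p)]\to N$ ending at $p$ with $\tau(\gamma(t))=t$.
\item[(b)] \cite{SV} $\tau$ is locally anti-Lipschitz.
\item[(c)] \cite[Corollary 1.10]{BGH} For all $p,q\in N$, $q\in J^+(p)$ iff $\hd(p,q)=\tau(q)-\tau(p)$.
\end{itemize}
\end{thm}

A function is {\bf strictly differentiable} at $z$ if $\tau(y)-\tau(x)=d\tau_z(y-x)+o(|y-x|)$ as both $x,y\to z$. A semiconvex function is locally Lipschitz, and it is strictly differentiable wherever it is differentiable, hence almost everywhere \cite[Chapter 3]{CS}. At such a point, the cosmological time has $d\tau(\eta)\ge1$ for every future unit timelike $\eta$, with equality for the velocity of a generator. So this velocity is $-\nabla\tau$, and
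\be\label{eq:eikonal}
g(\nabla\tau,\nabla\tau)=-1 .
\ee
We will also use that
\be\label{eq:precompact}
J^-(q)\cap\{\tau\ge a\}\ \textrm{ has compact closure in $N$ for all } q\in N,\ a>0 .
\ee
Otherwise the limit curve theorem would give a past inextendible causal curve from $q$ on which $\tau\ge a$.

\subsection{{\bf Review of Causal Bijections}}

The next theorem is due to Hawking-King-McCarthy, Malament, and Levichev \cite{HKM,Mal,Lev}; see also \cite[Theorem 4.9]{MSS}. It applies to any space-time with a time function, since such a space-time is distinguishing.

\begin{thm}\label{thm:HKM}
Let $F:N_1\to N_2$ be a bijection between distinguishing space-times of dimension $n+1\ge3$ such that $q\in J^+(p)$ iff $F(q)\in J^+(F(p))$. Then $F$ is a smooth conformal diffeomorphism.
\end{thm}

\subsection{{\bf Review of Distances between Space-Times}}

Let $N_1,N_2$ be null compactifiable and let $T$ be the larger of the $\sup\tau_i$. Give subsets of $\bar N_i$ the restricted null distance. The strip-based distances of \cite[Definitions 4.17 and 4.19]{SS} are
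\begin{align}
d^{strip-sup}_{S-GH}&=\sup_{0\le s\le t\le T}d_{GH}\big(\tau_1^{-1}[s,t],\tau_2^{-1}[s,t]\big),\\
d^{strip-\ell p}_{S-GH}&=\iint_{0\le s<t\le T}d_{GH}\big(\tau_1^{-1}(s,t),\tau_2^{-1}(s,t)\big)^p\,ds\,dt .
\end{align}
The distance $d_{S-\tau-H}$ is the infimum of the Hausdorff distance in $\ell^\infty$ between the images of the $\bar N_i$ under maps
\be
x\mapsto\big(\tau_i(x),\hd(x_1,x),\hd(x_2,x),\dots\big),
\ee
where $x_1,x_2,\dots$ is dense in $\bar N_i$ \cite[Definition 4.22]{SS}. These maps preserve distance and have $\tau_i$ as first component, so
\be\label{eq:lower}
d_{S-\tau-H}\ge d^{tls}_{S-GH}\quad\textrm{ and }\quad d_{S-\tau-H}\ge|\sup\tau_1-\sup\tau_2| .
\ee

\section{{\bf Recovering Time from the Null Distance}}\label{sect:recover}

In this section we prove Theorem~\ref{thm:general}. The time functions are locally anti-Lipschitz but need not be cosmological. It helps to keep the following example in mind.

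\begin{ex}\label{ex:Mink}
On Minkowski space with $\tau=t$, the null distance comes from the norm $\max\{|t|,|x|\}$, whose unit ball is a cylinder \cite{SV}. When $n\ge2$, the top and the bottom are the only flat $n$-dimensional faces of the cylinder, so the norm determines $\pm t$. When $n=1$ the ball is a square and $(t,x)\mapsto(x,t)$ is an isometry, as in \cite[Example 5.1]{SS}. So Theorem~\ref{thm:general} fails in dimension two.
\end{ex}

\subsection{{\bf Metric Intervals Detect Timelike Pairs}}

The {\bf interval} between $p$ and $q$ is
\be
[p,q]=\{x\in N:\ \hd(p,x)+\hd(x,q)=\hd(p,q)\}.
\ee
Versions of part (a) of the next lemma appear in \cite{SS-null,BGH,MSS}. We include a short proof in the generality we need.

\begin{lem}\label{lem:interval}
Each $z\in N$ has a neighborhood $W$ such that for all $p,q\in W$:
\begin{itemize}
\item[(a)] $q\in J^+(p)$ iff $\hd(p,q)=\tau(q)-\tau(p)$.
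\item[(b)] If $q\in J^+(p)$, then $q\in I^+(p)$ iff $[p,q]$ has nonempty interior.
\end{itemize}
\end{lem}

\begin{proof}
Let $V$ be a convex normal neighborhood of $z$, precompact in a larger one on which \eqref{eq:anti} holds. Write $J_V^\pm$ and $I_V^\pm$ for its own causal relations. Choose $r$ with $B(z,4r)\subset V$ and let $W=B(z,r)$.

Suppose $p,q\in B(z,2r)$ and $q\notin J_V^+(p)$. Since $J^+_V$ is closed, there is $p'\in I_V^-(p)$ with $q\notin J_V^+(p')$. Let $\phi$ be the square of the Lorentzian distance from $p'$ within $V$, extended by zero outside $J_V^+(p')$. In normal coordinates at $p'$ it equals $t^2-|x|^2$ on the future cone, so it is Lipschitz. It is nondecreasing along future causal curves in $V$ by the reverse triangle inequality. By \eqref{eq:anti}, $0\le\Delta\phi\le C\Delta\tau$ along such curves. Applying Lemma~\ref{lem:test} to $\tau-\phi/C$ and using $\phi(q)=0<\phi(p)$, we get
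\be
\hd(p,q)\ge\tau(q)-\tau(p)+\phi(p)/C>\tau(q)-\tau(p).
\ee
So for $p,q\in B(z,2r)$, the equality $\hd(p,q)=\tau(q)-\tau(p)$ implies $q\in J_V^+(p)$. This proves (a).

Now let $p,q\in W$ with $q\in J^+(p)$. Then $[p,q]\subset B(z,2r)$, and $x\in[p,q]$ iff
\be
\hd(p,x)=\tau(x)-\tau(p)\quad\textrm{ and }\quad\hd(x,q)=\tau(q)-\tau(x).
\ee
If $q\in I^+(p)$, then $[p,q]$ contains the nonempty open set $I^+(p)\cap I^-(q)$. Otherwise $[p,q]=J_V^+(p)\cap J_V^-(q)$ is a null geodesic segment or a point.
\end{proof}

\subsection{{\bf The Three Types of Isometries}}

Let $U_i\subset N_i$ be nonempty connected open sets, let $F:U_1\to U_2$ be a distance preserving bijection, and let
\be
f=\tau_2\circ F .
\ee
The dimensions agree by invariance of domain. Call a nonempty connected open set $W\subset U_1$ {\bf small} if the conclusions of Lemma~\ref{lem:interval} hold on $W$ and on $F(W)$, and the intervals between points of these sets lie in $U_1$ and $U_2$ respectively. Every point of $U_1$ has a small neighborhood. Define
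\be
P_W=\{(p,q)\in W\times W:\ \textrm{a future timelike curve in $F(W)$ runs from $F(p)$ to $F(q)$}\}.
\ee

The set $P_W$ is connected. Indeed, it is open in $W\times W$, so its projection onto the first factor is an open surjection onto the connected set $W$. The fibers are chronological futures of points in the space-time $F(W)$, and these are connected.

\begin{defn}
We say $F$ is {\bf sideways} if, for every small $W$ and every $(p,q)\in P_W$, the points $p$ and $q$ are not causally related in $N_1$.
\end{defn}

\begin{prop}\label{prop:three}
Either $f-\tau_1$ is constant on $U_1$, or $f+\tau_1$ is constant on $U_1$, or $F$ is sideways.
\end{prop}

\begin{proof}
Let $W$ be small and consider the continuous function
\be
\theta:P_W\to[-1,1],\qquad\theta(p,q)=\frac{\tau_1(q)-\tau_1(p)}{\hd(p,q)} .
\ee
For $(p,q)\in P_W$, the interval $[F(p),F(q)]=F([p,q])$ has nonempty interior, and hence so does $[p,q]$. By Lemma~\ref{lem:interval}, $\theta(p,q)=1$ iff $q\in I^+(p)$. So the closed set $\{\theta=1\}$ is also open, and the same is true of $\{\theta=-1\}$. Since $P_W$ is connected, we have $\theta\equiv1$, or $\theta\equiv-1$, or $|\theta|<1$ everywhere.

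Two small sets that meet contain a common small set, so they satisfy the same alternative. As $U_1$ is connected, one alternative holds for all small sets. If it is $|\theta|<1$, then $F$ is sideways. If it is $\theta\equiv\pm1$, then
\be
f(q)-f(p)=\hd(p,q)=\pm\big(\tau_1(q)-\tau_1(p)\big)\qquad\forall\,(p,q)\in P_W .
\ee
So $f\mp\tau_1$ is constant on each of the open sets $\{q:(p,q)\in P_W\}$. These sets cover $W$, so $f\mp\tau_1$ is locally constant, and thus constant.
\end{proof}

\subsection{{\bf The Tangent Norm of the Null Distance}}

Suppose $\tau$ is strictly differentiable at $z$. By \eqref{eq:anti}, $d\tau_z$ is positive on future causal vectors. So there are linear coordinates $(t,x)\in\R\times\R^n$ on $T_zN$ in which $d\tau_z=t$ and $g_z$ is a positive multiple of $-t^2+|x|^2$. For $\xi=(t,x)$ let
\be
\|\xi\|_z=\max\{|t|,|x|\}.
\ee
The next lemma is an infinitesimal form of the computation of Sormani-Vega recalled in Example~\ref{ex:Mink}.

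\begin{lem}\label{lem:norm}
In any chart about $z$, $\hd(z,z+\xi)=\|\xi\|_z+o(|\xi|)$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$. For $\xi=(t,x)\ne0$ let $m=(1+\eps)\|\xi\|_z$ and write
\be
\xi=\tfrac{m+t}{2}\,(1,x/m)-\tfrac{m-t}{2}\,(1,-x/m).
\ee
Since $|x/m|\le1/(1+\eps)$, both segments of the corresponding broken line from $z$ to $z+\xi$ are timelike when $\xi$ is small. Its null length is $m+o(|\xi|)$, which gives the upper bound.

For the lower bound, let $\lambda$ be one of the linear functions $\pm t$ or $\langle\omega,x\rangle$ with $|\omega|=1$. Let $K$ be a closed circular cone, slightly wider than the future cone at $z$, on which $(1-\eps)|\lambda|\le(1-\eps/2)\,t$ for all these $\lambda$. If a future causal curve runs from $y$ to $y'$ in a small neighborhood of $z$, then $y'-y\in K$. By strict differentiability, after shrinking the neighborhood,
\be
\tau(y')-\tau(y)\ge(1-\eps/2)\,d\tau_z(y'-y)\ge(1-\eps)|\lambda(y'-y)| .
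\ee
By Lemma~\ref{lem:test}, $\hd(z,z+\xi)\ge(1-\eps)\lambda(\xi)$ for small $\xi$. Now take the supremum over $\lambda$.
\end{proof}

If $\tau$ is $C^1$ and satisfies \eqref{eq:eikonal}, it follows that a Lipschitz curve has $\hd$-length
\be\label{eq:length}
L(\gamma)=\int\max\Big\{|d\tau(\gamma')|,\ \sqrt{g(\gamma',\gamma')+d\tau(\gamma')^2}\Big\}\,ds,
\ee
because length is the integral of metric speed \cite[Theorem 2.7.6]{BBI}.

We return to $F:U_1\to U_2$. Call $y\in U_1$ {\bf good} if $\tau_1$ is strictly differentiable at $y$, both $f$ and $F$ are differentiable at $y$, and $dF_y$ is invertible. At a good point let $K_y$ be the nonempty open cone of vectors $\xi$ for which $dF_y(\xi)$ is future timelike. If $\xi\in K_y$ and $W\ni y$ is small, then $(y,y+s\xi)\in P_W$ for small $s>0$. Hence $f(y+s\xi)-f(y)=\hd(y,y+s\xi)$, and Lemma~\ref{lem:norm} gives
\be\label{eq:face}
df_y(\xi)=\|\xi\|_y\qquad\forall\,\xi\in K_y .
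\ee

\begin{lem}\label{lem:n=1}
Suppose $\tau_1$ is locally Lipschitz and strictly differentiable almost everywhere on a nonempty open set $O\subset U_1$. If $F$ is sideways, then $n=1$.
\end{lem}

\begin{proof}
By the estimates following Lemma~\ref{lem:test}, $F$ and $f$ are locally Lipschitz on $O$ in charts. The set $F(O)$ is open and so has positive measure. By Rademacher's theorem and the area formula, $dF$ is invertible on a subset of $O$ of positive measure. So there is a good point $y$.

Since $F$ is sideways, $K_y$ contains no $g_1$-timelike vector. Thus $\|\xi\|_y=|x|$ for all $\xi=(t,x)\in K_y$. By \eqref{eq:face}, the function $|x|$ is linear on a nonempty open subset of $\R\times\R^n$. This forces $n=1$.
\end{proof}

We now prove Theorem~\ref{thm:general}.

\begin{proof}
By Proposition~\ref{prop:three} and Lemma~\ref{lem:n=1}, $\tau_2\circ F=\pm\tau_1+c$. Replacing $(N_2,\tau_2)$ by $(N_2^-,-\tau_2)$ if necessary, we may assume the sign is positive. By Lemma~\ref{lem:interval}(a), $F$ and $F^{-1}$ preserve the causal relation between nearby points. Subdividing causal curves, we see that they preserve it globally. By Theorem~\ref{thm:HKM}, $F$ is a diffeomorphism with $F^*g_2=\Omega^2g_1$. If both time functions satisfy \eqref{eq:eikonal} almost everywhere, then $\tau_2\circ F=\tau_1+c$ gives $\Omega=1$ almost everywhere, and thus everywhere. This last step is the one used in \cite{SS-null}.
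\end{proof}

\section{{\bf The Timeless Distances are Definite up to Time Reversal}}\label{sect:tls}

From now on all time functions are regular cosmological times. Two difficulties remain. An isometry of completions might send points of $N_1$ into $\bar N_2\setminus N_2$, and in dimension two a sideways map cannot be excluded locally.

\subsection{{\bf Isometries into a Completion}}

\begin{prop}\label{prop:ext}
Let $O\subset N_1$ be a nonempty connected open set, and let $\Phi:O\to\bar N_2$ be a distance preserving map with open image. Let $f=\tau_2\circ\Phi$. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $f=\pm\tau_1+c$ on $O$, for one sign and one constant $c$.
\item[(ii)] $n=1$, and through each point of $O$ there are two null geodesics, inextendible in $O$, with $f-\tau_1$ constant along one and $f+\tau_1$ constant along the other.
\end{itemize}
\end{prop}

\begin{proof}
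The alternatives exclude one another because $\tau_1$ is strictly monotone along null geodesics. Write $\tau=\tau_1$. Since $N_2$ is open and dense in $\bar N_2$, the set $U=\Phi^{-1}(N_2)$ is open and dense in $O$. Pulling back almost minimizing curves from $N_2$, we obtain the following for each $z\in O$ and all sufficiently small $r$:
\begin{itemize}
\item[$(*)$] Any $p,q\in U\cap B(z,r)$ are joined by curves in $U\cap B(z,2r)$ whose lengths are arbitrarily close to $\hd(p,q)$.
\end{itemize}
It follows that $U$ is connected. Indeed, if $U$ were a disjoint union of two nonempty open sets, their closures would cover $O$ and so would meet at some $z\in O$, contradicting $(*)$.

Apply Proposition~\ref{prop:three} to $F=\Phi|_U$. If $F$ is not sideways, then (i) holds by density. So assume $F$ is sideways. By Lemma~\ref{lem:n=1}, $n=1$.

Fix $z\in O$, which need not lie in $U$. Choose null coordinates $(u,w)$ on a rectangle $Q\subset O$ about $z$, with $\partial_u$ and $\partial_w$ future directed. Since $\tau$ is locally Lipschitz and anti-Lipschitz, we may assume
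\be
0<c_0\le\tau_u,\tau_w\le C_0\quad\textrm{ almost everywhere on } Q .
\ee
In these coordinates the tangent norm is
\be
\|\xi\|=\max\{|\tau_u\xi^u+\tau_w\xi^w|,\ |\tau_u\xi^u-\tau_w\xi^w|\}=\tau_u|\xi^u|+\tau_w|\xi^w| .
\ee
Take $r$ so small that $B(z,4r)\subset Q$ and $(*)$ holds with radii $r$ and $2r$.

For a small set $W\subset U\cap Q$ and $(p,q)\in P_W$, the points $p$ and $q$ are not causally related. So $u(q)-u(p)$ and $w(q)-w(p)$ are nonzero and have opposite signs. The sign of $u(q)-u(p)$ is constant on the connected set $P_W$, and so it defines a locally constant function on $U\cap Q$. By $(*)$ this function is constant on $U\cap B(z,2r)$. Exchanging $u$ and $w$ if necessary, we may assume it is positive there.

The map $F$ is locally bi-Lipschitz in charts, so almost every point of $U\cap B(z,2r)$ is good. At a good point, $K_y\subset\{\xi^u>0>\xi^w\}$, so \eqref{eq:face} gives
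\be\label{eq:swap}
f_u=\tau_u\quad\textrm{ and }\quad f_w=-\tau_w\quad\textrm{ almost everywhere on } U\cap B(z,2r).
\ee
We must carry this information across $O\setminus U$, which might have positive measure. Let $v=\tau-f$ and define
\be
\psi=\tau+\frac{c_0}{C_0}\,(v-2C_0w)\quad\textrm{ on } Q .
\ee
By \eqref{eq:swap}, almost everywhere on $U\cap B(z,2r)$ we have
\be
\psi_u=\tau_u\quad\textrm{ and }\quad-\tau_w\le\tau_w-2c_0\le\psi_w\le\tau_w .
\ee
So on each coordinate rectangle in this set, $\tau\pm\psi$ are nondecreasing in both variables. By Lemma~\ref{lem:test}, $\psi$ is locally $1$-Lipschitz on $U\cap B(z,2r)$. By $(*)$ and density, $\psi$ is $1$-Lipschitz on all of $B(z,r)$.

Along a future directed segment $\{w=\textrm{const}\}$ in $B(z,r)$ we therefore have
\be
\Delta\tau+\frac{c_0}{C_0}\Delta v=\Delta\psi\le\Delta\tau .
\ee
Also $\Delta v\ge0$ because $f$ is $1$-Lipschitz. So $\tau-f$ is constant along these segments. The same argument, with $-f$ in place of $f$ and with $u$ and $w$ exchanged, shows that $\tau+f$ is constant along the segments $\{u=\textrm{const}\}$ in $B(z,r)$.

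Thus near each of its points, a null geodesic in $O$ has one of $f\mp\tau$ constant. They cannot both be constant on a subsegment, so the same one is constant along the whole geodesic. This is (ii).
\end{proof}

\subsection{{\bf From Metric Isometries to Lorentzian Isometries}}

We now prove Theorem~\ref{thm:main}.

\begin{proof}
Apply Proposition~\ref{prop:ext} with $O=N_1$ and $f=\tau_2\circ\Phi$.

\medskip\noindent{\it Step 1: Alternative (ii) does not occur.}
Suppose it does. From each $p\in N_1$ there is a past inextendible null geodesic along which $f-\tau_1$ is constant. Along it $\tau_1\to0$ by regularity, while $f\ge0$. Hence $f\ge\tau_1$ on $N_1$, and so on $\bar N_1$. The inverse of $\Phi$ cannot satisfy (i), for then $\Phi$ would too. So the same argument applies to $\Phi^{-1}$ and gives $\tau_1\ge f$. Thus $f=\tau_1$, contradicting (ii).

So $f=\pm\tau_1+c$ on $\bar N_1$. Since $\inf\tau_i=0$, either $f=\tau_1$, or $f=T-\tau_1$ with $T=\sup\tau_1=\sup\tau_2<\infty$.

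\medskip\noindent{\it Step 2: $\Phi(N_1)=N_2$.}
Let $p\in N_1$. A time function attains neither its infimum nor its supremum, so $f(p)>0$ in both cases. Recall that $U=N_1\cap\Phi^{-1}(N_2)$ is dense in $N_1$. Choose $q\in U\cap I^+(p)$ if $f=\tau_1$, and $q\in U\cap I^-(p)$ if $f=T-\tau_1$. For $p_k\in U$ converging to $p$ and $k$ large,
\be
\hd\big(\Phi(p_k),\Phi(q)\big)=|\tau_1(q)-\tau_1(p_k)|=\tau_2(\Phi(q))-\tau_2(\Phi(p_k)).
\ee
By Theorem~\ref{thm:AGH}(c), $\Phi(p_k)\in J^-(\Phi(q))\cap\{\tau_2\ge f(p)/2\}$. This set has compact closure in $N_2$ by \eqref{eq:precompact}, so $\Phi(p)\in N_2$. The same reasoning applies to $\Phi^{-1}$.

\medskip\noindent{\it Step 3: $F$ is a smooth Lorentzian isometry.}
For $n\ge2$ this follows from Theorem~\ref{thm:general} and \eqref{eq:eikonal}. Let $n=1$. Replacing $(N_2,\tau_2)$ by $(N_2^-,T-\tau_2)$ if necessary, we have $\tau_2\circ F=\tau_1$, and \eqref{eq:eikonal} still holds. Take future directed null coordinates near $p$ and near $F(p)$, so that $g_i=-\Omega_i\,du\,dw$ with $\Omega_i>0$ smooth.

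By Lemma~\ref{lem:interval}, $F$ and $F^{-1}$ preserve both $J^+$ and $I^+$ between nearby points. So two nearby points share a null coordinate iff their images do. Hence each coordinate line is sent into a coordinate line, and crossing lines are sent to crossing lines. After exchanging the target coordinates if necessary,
\be
F(u,w)=(\phi(u),\chi(w))
\ee
near $p$, with $\phi$ and $\chi$ increasing and bi-Lipschitz. Equation \eqref{eq:eikonal} reads $4\,\partial_u\tau_i\,\partial_w\tau_i=\Omega_i$. By the chain rule,
\be\label{eq:ode}
\phi'(u)\,\chi'(w)\,\Omega_2(\phi(u),\chi(w))=\Omega_1(u,w)\quad\textrm{ almost everywhere.}
\ee
For a suitable fixed $w$, this says that the Lipschitz function $\phi$ solves a smooth ordinary differential equation almost everywhere. So $\phi$ is smooth, and so is $\chi$ by symmetry. Then \eqref{eq:ode} holds everywhere, which says $F^*g_2=g_1$.

\medskip\noindent{\it Step 4: The two cases.}
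If $f=\tau_1$, we have $(+)$. Otherwise $F:N_1\to N_2^-$ is a time-oriented isometry. So the cosmological time of $N_2^-$ is regular and equals $\tau_1\circ F^{-1}=T-\tau_2$. Thus $N_2$ is reversible, and by symmetry so is $N_1$. This is $(-)$.
\end{proof}

\subsection{{\bf Reversible Space-Times}}

\begin{lem}\label{lem:rev}
If $N$ is reversible, then $\tau$ is locally $C^{1,1}$ and tends to $T$ along every future inextendible causal curve. The maximal integral curves of $-\nabla\tau$ are unit speed geodesics $\gamma:(0,T)\to N$ with $\tau(\gamma(t))=t$.
\end{lem}

\begin{proof}
Both $\tau$ and $T-\tau$ are semiconvex, so $\tau$ is locally $C^{1,1}$ \cite[Chapter 3]{CS}. The regularity of $T-\tau$ on $N^-$ gives the limit $T$. The maximal integral curves of the locally Lipschitz field $-\nabla\tau$ are unique, timelike, and inextendible, so $\tau$ runs over $(0,T)$ along each of them. Generators are integral curves, as seen in Section~\ref{sect:back-tau}, so the integral curves are geodesics.
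\end{proof}

We now prove Corollary~\ref{cor:tls}.

\begin{proof}
Compact metric spaces at Gromov-Hausdorff distance zero are isometric, so Theorem~\ref{thm:main} gives one of the two alternatives. Conversely, in each alternative the isometry preserves the null distance. The last statement follows from Lemma~\ref{lem:rev}.
\end{proof}

\begin{rmrk}
Suppose the $\bar N_i$ carry probability measures of full support, or integral current structures whose associated integral current spaces contain $N_i$. If the timeless metric measure or timeless intrinsic flat distance of \cite[Remark 4.2]{SS} vanishes, there is an isometry between dense subsets of the $\bar N_i$ \cite{Sturm,SW}. It extends to the completions, so Theorem~\ref{thm:main} applies. Thus these distances also determine the space-time up to time reversal.
\end{rmrk}

\section{{\bf The Strip-based Distances are Definite}}\label{sect:strip}

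In this section we prove Theorem~\ref{thm:strip}. We begin with an example showing that the reversal in Corollary~\ref{cor:tls} really occurs, and that it matters that the strips carry the restricted distance.

\begin{ex}\label{ex:strip}
Let $(M,h)$ be the flat torus $\R^n/\mathbb Z^n$, $n\ge1$. Let $\phi_t$ be the flow of $\chi(x^1)\partial_1$, where $\chi$ is smooth and periodic with $\max\chi'\ne-\min\chi'$. Consider
\be
N=(0,1)\times M\quad\textrm{ with }\quad g=-dt^2+\phi_t^*h .
\ee
This space-time is null compactifiable and reversible with $\tau=t$, so $d^{tls}_{S-GH}(N,N^-)=0$. The mean curvature of each level set has the same range as $\chi'$ in $N$, and the same range as $-\chi'$ in $N^-$. So there is no time-oriented isometry $N\to N^-$.

The maps $(t,x)\mapsto(t+c,\phi_{-c}(x))$ are Lorentzian isometries between strips of equal width. Suppose each strip is regarded as a space-time with its own null distance, rather than the restricted one. Then for all $s<t$, the strips $\tau^{-1}(s,t)$ of $N$ and of $N^-$ are isometric metric spaces. So that variant of the strip-based distances is not definite.
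\end{ex}

For the rest of this section, let $N$ be reversible and null compactifiable. Write $X=\bar N$ and $X[s,t]=\tau^{-1}[s,t]\subset X$. Since $X$ is a compact length space, any two of its points are joined by a minimizing $\hd$-geodesic.

Taking limits of the curves in Lemma~\ref{lem:rev}, we see that each point of $X$ lies on a {\bf vertical line}: a distance preserving curve $c:[0,T]\to X$ with $\tau(c(t))=t$. Consequently $X[s,t]$ is the closure of $\tau^{-1}(s,t)$ when $s<t$, and it depends continuously on $(s,t)$ in the Hausdorff distance.

\begin{prop}\label{prop:shift}
Suppose there are positive numbers $\eps_k\to0$ and distance preserving bijections
\be
\Phi_k:X[0,T-\eps_k]\to X[\eps_k,T].
\ee
Then $N$ has a Lorentzian isometry onto itself which reverses the time orientation.
\end{prop}

\begin{proof}
Extend $\Phi_k$ to $X$ by first sliding the points above level $T-\eps_k$ down vertical lines to that level. The extensions are almost isometries of the compact space $X$ with errors tending to $0$. So a subsequence converges uniformly to an isometry of $X$. If this isometry is of type $(-)$ in Theorem~\ref{thm:main}, we are done. So assume it preserves $\tau$. Then
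\be
\delta_k=\sup_{X[0,T-\eps_k]}|\tau\circ\Phi_k-\tau|\to0,
\ee
and we may assume $\eps_k,\delta_k<T/12$. We will show that $N$ is then a Lorentzian product.

\medskip\noindent{\it Step 1: $\tau\circ\Phi_k=\tau+\eps_k$.}
Let $f=\tau\circ\Phi_k$ and $O=N\cap\{T/3<\tau<2T/3\}$. By Lemma~\ref{lem:rev}, $N$ is homeomorphic to the product of $(0,T)$ with a level set, so $O$ is connected. The set $\Phi_k(O)$ is open in $X[\eps_k,T]$ and lies in $\{T/4<\tau<3T/4\}$, so it is open in $X$. Thus Proposition~\ref{prop:ext} applies.

If $f+\tau$ were constant along a null geodesic inextendible in $O$, then $f-\tau$ would vary by $2T/3>2\delta_k$ along it, which is impossible. This excludes (ii) and also the negative sign in (i). So $f=\tau+c$ on $O$, and hence on its closure $X[T/3,2T/3]$.

Now let $\tau(x)\le T/3$, so that also $f(x)<T/2$. The vertical line through $x$ meets level $T/2$ at a point $y$, and
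\be
f(x)\ge f(y)-\hd(x,y)=(T/2+c)-(T/2-\tau(x))=\tau(x)+c .
\ee
The vertical line through $\Phi_k(x)$ meets level $T/2$ at a point $\Phi_k(y')$. We have $y'\in X[T/3,2T/3]$, so $\tau(y')=T/2-c$, and
\be
\tau(x)\ge\tau(y')-\hd(x,y')=(T/2-c)-(T/2-f(x))=f(x)-c .
\ee
Thus $f(x)=\tau(x)+c$. The case $\tau(x)\ge2T/3$ is symmetric. Since $f$ has range $[\eps_k,T]$, we get $c=\eps_k$.

\medskip\noindent{\it Step 2: Geodesics on either side of a level.}
Let $p,q\in X$ lie on the same level $t$, with $\hd(p,q)/2<\min\{t,T-t\}$. We claim that they are joined by a minimizing geodesic in $\{\tau\le t\}$, and by one in $\{\tau\ge t\}$.

Let $m$ be the largest integer with $t+m\eps_k\le T$. By Step 1, the iterate $\Phi_k^m$ is an isometry from $X[0,T-m\eps_k]$ onto $X[m\eps_k,T]$. A minimizing geodesic between $\Phi_k^m(p)$ and $\Phi_k^m(q)$ stays in $X[m\eps_k,T]$, because $\tau$ drops by at most $\hd(p,q)/2$ along it. Its preimage is a minimizing geodesic from $p$ to $q$ in $\{\tau\le t+\eps_k\}$. Letting $k\to\infty$ gives a minimizing geodesic in $\{\tau\le t\}$. The other one is found in the same way using $\Phi_k^{-1}$.

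\medskip\noindent{\it Step 3: Geodesics within a level.}
Fix $t\in(0,T)$, $0<r<\min\{t,T-t\}$, and $0<\delta<t/2$. We prove the following by induction on $j\ge0$: if two points both lie on level $t$, or both lie on level $t-\delta$, and their distance is at most $\min\{r,2j\delta\}$, then they are joined by a minimizing geodesic in $X[t-\delta,t]$.

The case $j=0$ is trivial. For $j>0$, use Step 2 to join the points by a minimizing geodesic lying on the same side of their level as the strip. If it leaves the strip, it meets the other boundary level. Its first and last points on that level are at distance at most $\min\{r,2(j-1)\delta\}$. Replace the part between them using the induction hypothesis. This completes the induction.

Letting $\delta\to0$, we conclude that any two points of level $t$ at distance at most $r$ are joined by a minimizing geodesic within that level.

\medskip\noindent{\it Step 4: The levels are totally geodesic.}
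Let $\Sigma=N\cap\tau^{-1}(t)$, a $C^1$ spacelike hypersurface, and let $p\in\Sigma$. For $q\in\Sigma$ close to $p$, let $\gamma:[0,\ell]\to\Sigma$ be the unit speed minimizing geodesic from Step 3. It lies in a normal chart about $p$ and is Lipschitz. We have $d\tau(\gamma')=0$, and $g(\gamma',\gamma')=1$ almost everywhere by \eqref{eq:length}.

Consider $\gamma_\sigma=\gamma+\sigma\eta$ in the chart, where $\eta$ is smooth and compactly supported in $(0,\ell)$. Since $d\tau$ is Lipschitz, we have, uniformly almost everywhere,
\be
d\tau(\gamma_\sigma')=O(\sigma)\quad\textrm{ and }\quad g(\gamma_\sigma',\gamma_\sigma')=1+\sigma A+O(\sigma^2),
\ee
where $A$ is a bounded function on $[0,\ell]$. By \eqref{eq:length},
\be
\ell\le L(\gamma_\sigma)=\ell+\frac\sigma2\int_0^\ell A\,ds+O(\sigma^2).
\ee
So $\int A\,ds=0$ for every $\eta$. This is the weak form of the geodesic equation of $g$, and a Lipschitz weak solution is a smooth geodesic. Therefore $q\in\exp_p(T_p\Sigma)$.

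Thus near $p$ the hypersurface $\Sigma$ is contained in, and hence equal to, the smooth hypersurface $\exp_p(T_p\Sigma)$. So $\Sigma$ is smooth and its second fundamental form vanishes at $p$, which was arbitrary.

\medskip\noindent{\it Step 5: Conclusion.}
Let $\Sigma$ be the level $T/2$. The flow of $-\nabla\tau$ gives a locally bi-Lipschitz homeomorphism $(0,T)\times\Sigma\to N$. By Lemma~\ref{lem:rev} it is the normal exponential map of $\Sigma$, so it is smooth, and hence a diffeomorphism. In these coordinates $g=-dt^2+h_t$, and $\partial_th_t=0$ by Step 4. So $(t,x)\mapsto(T-t,x)$ is the required isometry.
\end{proof}

We now prove Theorem~\ref{thm:strip}.

\begin{proof}
A time-oriented Lorentzian isometry preserves $\tau$ and $\hd$, so it matches all the strips.

Conversely, suppose one of the strip-based distances vanishes. We first check that $d_{GH}(\bar N_1,\bar N_2)=0$. For the sup distance, take the full strip. For the $\ell^p$ distance, the integrand vanishes along some sequence $(s,t)\to(0,T)$, and along this sequence $\tau_i^{-1}(s,t)$ converges to $\bar N_i$ in the Hausdorff distance.

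By Corollary~\ref{cor:tls}, either we are done, or $N=N_1$ is reversible and we may identify $N_2$ with $N^-$. In the second case $\tau_2=T-\tau$, and the hypothesis says that
\be
d_{GH}\big(X[s,t],X[T-t,T-s]\big)=0
\ee
for almost every $s<t$. By continuity this holds for all $s<t$. Taking $s=0$ and $t=T-\eps$ gives the hypothesis of Proposition~\ref{prop:shift}. So there is a time-oriented isometry $N\to N^-=N_2$.
\end{proof}

\section{{\bf Convergence of Space-Times}}\label{sect:conv}

\subsection{{\bf Timeless Convergence does not Control Time}}

To prove Theorem~\ref{thm:unstable} we join two copies of a flat slab by many tiny wormholes which close almost immediately. In the limit the slabs are glued along their initial surfaces, and the result is isometric to a slab of twice the height. The use of many small tunnels is familiar from Riemannian sewing constructions \cite{BDS}. To keep the closing wormholes from spreading, we use an inward flow as in Unruh's acoustic black holes \cite{Unruh}.

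\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Let $M=\R^n/\mathbb Z^n$ be the flat torus, $n\ge2$, and let $N=(-1,1)\times M$ be the Lorentzian product. It has cosmological time $t+1$, and $t\mapsto-t$ is an isometry. By \eqref{eq:length}, $\bar N=[-1,1]\times M$ with the distance $\max\{|t-t'|,d_M(x,x')\}$.

\medskip\noindent{\it Construction.}
Fix a metric $ds^2+R(s)^2g_{\mathbb S^{n-1}}$ on $\R\times\mathbb S^{n-1}$, with $R>0$ smooth and even and $R(s)=|s|$ for $|s|\ge1$. Fix the vector field $Z=-b(s)\partial_s$, with $b$ smooth and odd, $b(1)=2$, and $b(s)=0$ for $|s|\ge2$.

Let $\eps>0$ be small, let $\rho=\eps^2$, and let $P\subset M$ be a maximal $\eps$-separated set. Take two copies, $M_+$ and $M_-$, of $M$. For each $p\in P$, replace the two balls of radius $2\rho$ about $p$ by a neck: a copy of $\{|s|\le2\}$ with distances scaled by $\rho$, attached to $M_\pm$ along $s=\pm2$. This gives a closed connected Riemannian manifold $(\Sigma,h)$. Rescale $Z$ on each neck so that its length is unchanged, and extend it by zero. On $(0,1)\times\Sigma$ let
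\be
g=-dt^2+|dx-Z\,dt|_h^2 .
\ee
In coordinates moving with the flow of $Z$, this metric has the form $-dt^2+h_t$. So its cosmological time is $t$, and it is regular because $\Sigma$ is compact.

A future causal curve parametrized by $t$ satisfies $|x'-Z|_h\le1$, so it can cross $\{|s|=1\}$ only inward. Hence the closed set
\be
E=\{t\ge\rho,\ |s|\le1\},
\ee
taken over all the necks, satisfies $J^+(E)\subset E$. Its complement, $N_\eps$, is open and connected and contains the causal past of each of its points. So $N_\eps$ has regular cosmological time $t$, with supremum $1$.

By \eqref{eq:length}, lengths in $N_\eps$ are computed with the norm $\max\{|dt|,|dx-Z\,dt|_h\}$. This is at most $C(|dt|+|dx|_h)$ with $C$ independent of $\eps$. Since $N_\eps$ is the union of $(0,\rho)\times\Sigma$ and $(0,1)\times(\Sigma\setminus\{|s|\le1\})$, it is totally bounded, and so it is null compactifiable. By \eqref{eq:lower}, $d_{S-\tau-H}(N_\eps,N)\ge1$.

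\medskip\noindent{\it Lower bound on distances.}
Let $\kappa:M\to M$ collapse the ball of radius $2\rho$ about each $p\in P$ to $p$, be the identity outside the balls of radius $\eps/2$, and be radially linear in between. It is $(1-4\eps)^{-1}$-Lipschitz and moves points by at most $2\rho$. Regard $\kappa$ as a map on $\Sigma$ which sends the neck at $p$ to $p$, and define
\be
\pi:N_\eps\to\bar N,\qquad\pi(t,x)=\big(\pm\max\{t-\rho,0\},\ \kappa(x)\big).
\ee
The sign is that of the sheet containing $x$, or that of $s$ on a neck. This map is continuous because $t<\rho$ wherever $|s|\le1$. Its image is $\rho$-dense. Since $\kappa$ is constant on each neck and $Z=0$ elsewhere, $\pi$ stretches lengths by at most $(1-4\eps)^{-1}$. As $\bar N$ is bounded,
\be\label{eq:pi1}
\hd(y,y')\ge\hd(\pi(y),\pi(y'))-O(\eps)\qquad\forall\,y,y'\in N_\eps .
\ee

\medskip\noindent{\it Upper bound on distances.}
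Any point of $N_\eps$ can be moved out of the necks at fixed $t$, at cost $O(\rho)$, without changing its image under $\pi$. So we need only consider points outside the necks.

A minimizing segment in $M$ meets $O(1/\eps)$ of the removed balls. Since $n\ge2$, we can go around each of them at cost $O(\rho)$. So two points on the same sheet satisfy
\be
\hd\big((t,x),(t',x')\big)\le\max\{|t-t'|,d_M(x,x')\}+O(\eps).
\ee
For $(t,x)$ on $M_+$ and $(t',x')$ on $M_-$, a minimizing geodesic of $\bar N$ from $(t,x)$ to $(-t',x')$ meets $\{0\}\times M$ within $\eps$ of some $p\in P$. Apply the previous estimate on each sheet, and cross the neck at $p$ at time $\rho/2$ at cost $O(\rho)$. In both cases
\be\label{eq:pi2}
\hd(y,y')\le\hd(\pi(y),\pi(y'))+O(\eps).
\ee
By \eqref{eq:pi1} and \eqref{eq:pi2}, $\pi$ is an $O(\eps)$-almost isometry. Thus $d^{tls}_{S-GH}(N_\eps,N)=O(\eps)$, and we take $N_j=N_{\eps_j}$ with $\eps_j\to0$.
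\end{proof}

\subsection{{\bf Final Remarks}}

In the example above the time functions converge to $|t|$, which is not the cosmological time of any smooth space-time with this null distance. By Theorem~\ref{thm:main}, this is the only way stability can fail. Suppose $N_j\to N$ in the timeless sense, and a subsequence converges in the timed-Hausdorff sense to a null compactifiable space-time $N'$. Then \eqref{eq:lower} and Corollary~\ref{cor:tls} show that $N'$ is $N$ or $N^-$ up to a time-oriented isometry.

We close with two questions that we have not settled.

\begin{quest}
Does convergence to a smooth null compactifiable space-time in a strip-based distance imply convergence in the intrinsic timed-Hausdorff distance?
\end{quest}

\begin{quest}
Can the differentiability hypothesis in Theorem~\ref{thm:general} be removed? By Proposition~\ref{prop:three} and Lemma~\ref{lem:n=1}, a counterexample would be a sideways map between two space-times whose time functions both fail this hypothesis on every open set.
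\end{quest}

\begin{thebibliography}{99}

\bibitem{AB} B.~Allen and A.~Burtscher, \emph{Properties of the null distance and spacetime convergence}, Int. Math. Res. Not. (2022), 7729--7808.

\bibitem{AGH} L.~Andersson, G.~J.~Galloway, and R.~Howard, \emph{The cosmological time function}, Class. Quantum Grav. 15 (1998), 309--322.

\bibitem{BDS} J.~Basilio, J.~Dodziuk, and C.~Sormani, \emph{Sewing Riemannian manifolds with positive scalar curvature}, J. Geom. Anal. 28 (2018), 3553--3602.

\bibitem{BBI} D.~Burago, Y.~Burago, and S.~Ivanov, \emph{A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem{BGH} A.~Burtscher and L.~Garc\'ia-Heveling, \emph{Global hyperbolicity through the eyes of the null distance}, Comm. Math. Phys. 405 (2024); arXiv:2209.15610.

\bibitem{CS} P.~Cannarsa and C.~Sinestrari, \emph{Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

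\bibitem{CP} M.~Che and R.~Perales, \emph{Convergence of timed-metric spaces and causality}, arXiv:2604.22362.

\bibitem{CPS} M.~Che, R.~Perales, and C.~Sormani, \emph{Gromov's compactness theorem for the intrinsic timed-Hausdorff distance}, arXiv:2510.13069.

\bibitem{HKM} S.~W.~Hawking, A.~R.~King, and P.~J.~McCarthy, \emph{A new topology for curved space-time which incorporates the causal, differential, and conformal structures}, J. Math. Phys. 17 (1976), 174--181.

\bibitem{Lev} A.~V.~Levichev, \emph{Prescribing the conformal geometry of a Lorentz manifold by means of its causal structure}, Soviet Math. Dokl. 35 (1987), 452--455.

\bibitem{Mal} D.~B.~Malament, \emph{The class of continuous timelike curves determines the topology of spacetime}, J. Math. Phys. 18 (1977), 1399--1404.

\bibitem{MSS} B.~Meco, A.~Sakovich, and C.~Sormani, \emph{Existence of uniform Temple charts and applications to null distance}, arXiv:2509.11281.

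\bibitem{Min} E.~Minguzzi, \emph{Lorentzian causality theory}, Living Rev. Relativ. 22 (2019), 3.

\bibitem{MS} S.~B.~Myers and N.~E.~Steenrod, \emph{The group of isometries of a Riemannian manifold}, Ann. of Math. 40 (1939), 400--416.

\bibitem{Per} R.~Perales, \emph{Intrinsic timed Hausdorff convergence and its implications}, arXiv:2511.18389.

\bibitem{PZ} M.~Prados-Abad and O.~Zoghlami, \emph{Null distance on cosmological spacetimes and monotone convergence}, arXiv:2607.20063.

\bibitem{SS-null} A.~Sakovich and C.~Sormani, \emph{The null distance encodes causality}, J. Math. Phys. 64 (2023), 012502.

\bibitem{SS} A.~Sakovich and C.~Sormani, \emph{Introducing various notions of distances between space-times}, arXiv:2410.16800.

\bibitem{SV} C.~Sormani and C.~Vega, \emph{Null distance on a spacetime}, Class. Quantum Grav. 33 (2016), 085001.

\bibitem{SW} C.~Sormani and S.~Wenger, \emph{The intrinsic flat distance between Riemannian manifolds and other integral current spaces}, J. Differential Geom. 87 (2011), 117--199.

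\bibitem{Sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006), 65--131.

\bibitem{Unruh} W.~G.~Unruh, \emph{Experimental black-hole evaporation?}, Phys. Rev. Lett. 46 (1981), 1351--1353.

\end{thebibliography}

\end{document}
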